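\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathcal P}

\title{Symmetric units in arbitrary group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the symmetric units of a
group ring $KG$ to form a group, for every commutative ring $K$ and every
group $G$. Unless the elements of finite order form a proper subgroup $T$ of
$G$, this happens only when all symmetric elements commute. In the remaining
case the criterion consists of explicit conditions on $KT$ and $G$, together
with the absence of nontrivial symmetric units. The last requirement is
automatic when $G/T$ has unique products; for $K=\Z$ and $T=1$ it says
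precisely that $\Z G$ has only trivial units.
\end{abstract}

\maketitle

Throughout, $K$ is a commutative ring with $1\ne0$, $G$ is a group, and $T$ is
the set of elements of finite order in $G$. For $a=\sum a_gg$ in $KG$ put
$a^*=\sum a_gg^{-1}$. The fixed points of this involution are the
\emph{symmetric} elements.

Bovdi, Kov\'acs and Sehgal \cite{BKS} posed the problem of deciding when the
symmetric units of $KG$ form a group, and solved it for locally finite
$p$-groups in characteristic $p$. Bovdi and Parmenter \cite{BP} treated $K=\Z$,
their conditions being sufficient when $G/T$ is right ordered. Bovdi \cite{B}
dealt with torsion groups over those integral domains which contain, for each
$g\in G$, some $\alpha\neq0$ with $1-\alpha^{|g|}$ invertible. For nilpotent
groups over infinite fields, in the nonmodular case, he found necessary
conditions and left their sufficiency open. Jespers and Ruiz Mar\'{\i}n
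\cite{JR} considered other involutions of $G$, again over restricted classes
of domains. Related work over fields of characteristic other than $2$ is
described in \cite{Lee}. The two theorems below together cover all $K$ and
all~$G$.

\begin{theorem}
Let $G$ be nonabelian, and suppose that either $T=G$ or $T$ is not a subgroup.
The symmetric units of $KG$ form a group if and only if all symmetric elements
commute. This is the case precisely when either $\operatorname{char}K\ne2$ and
$G$ is a hamiltonian $2$-group, or $\operatorname{char}K=2$ and $G=E\times H$,
with $E$ an elementary abelian $2$-group and $H$ one of the following:
\begin{itemize}
\item[\bf(i)] a group $\gp{A,b}$, where $A$ is abelian of index $2$, $b$ has
order $4$, and $b^{-1}ab=a^{-1}$ for all $a\in A$;
\item[\bf(ii)] $Q_8\times C_4$ or $Q_8\times Q_8$;
\item[\bf(iii)] the central product of $Q_8$ and
$\gp{x,y\mid x^4=y^4=1,\ x^2=(y,x)}$ in which $x^2y^2$ is identified with the
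involution of $Q_8$;
\item[\bf(iv)] $H_{32}$ or $H_{245}$.
\end{itemize}
\end{theorem}

Here $(y,x)$ is a group commutator and, as in \cite{BKS},
\begin{align*}
H_{32}=\langle x,y,u\mid{}& x^4=y^4=1,\ x^2=(y,x),\ y^2=u^2=(u,x),\
x^2y^2=(u,y)\rangle,\\
H_{245}=\langle x,y,u,v\mid{}& x^4=y^4=(v,u)=1,\ x^2=v^2=(y,x)=(v,y),\\
&y^2=u^2=(u,x),\ x^2y^2=(u,y)=(v,x)\rangle.
\end{align*}
The list itself is known from \cite{BKS,B}, and the commutativity of symmetric
elements is the subject of \cite{Br,JR}. What is new is that the hypothesis on
units forces this list over every coefficient ring, $\mathbb F_2$ and $\Z/n\Z$
included, and without any finiteness condition on $G$.

\begin{theorem}
Suppose that $T$ is a proper subgroup of $G$. Let $J$ be the set of nilpotent
elements of $KT$, and $\PP$ the set of prime ideals of $KT$ minimal over $J$.
The symmetric units of $KG$ form a group if and only if the following hold:
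\begin{itemize}
\item[\bf(a)] $T$ is abelian or a hamiltonian $2$-group, $J$ is an ideal of
$KT$, and each $\p\in\PP$ is invariant under conjugation by $G$;
\item[\bf(b)] the ideal $J\cdot KG$ is commutative, and is centralized by the
symmetric units of $KT$;
\item[\bf(c)] $eKG$ is commutative for every idempotent $e\in KT$ with
$ee^*=0$;
\item[\bf(d)] every symmetric unit is trivial, in the sense that for each
$\p\in\PP$ it is congruent modulo $\p\cdot KG$ to some $bg$ with $b\in KT$,
$g\in G$.
\end{itemize}
If $G/T$ is a unique product group, then {\rm(d)} follows from {\rm(a)}.
\end{theorem}

Over a field this takes the following form.

\begin{corollary}
Let $K$ be a field of characteristic $p\ge0$, let $G$ be nonabelian, and let
$T$ be a proper subgroup. Write $P$ for the set of $p$-elements of $G$, with
$P=1$ if $p=0$. The symmetric units of $KG$ form a group exactly in these
cases:
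\begin{itemize}
\item[\bf(I)] $P=1$, $T$ is abelian or a hamiltonian $2$-group, the
idempotents of $KT$ are central in $KG$, and {\rm(c)}, {\rm(d)} hold;
\item[\bf(II)] $|P|=2$, $T$ is abelian, $g^{-1}tg=t^{\pm1}$ for all $t\in T$
and $g\in G$, the idempotents of $KT$ are central in $KG$, and {\rm(c)},
{\rm(d)} hold;
\item[\bf(III)] $|P|$ is $3$ or $4$, $T$ is central, $G'$ is an elementary
abelian subgroup of $P$, and all idempotents of $KT$ are symmetric.
\end{itemize}
\end{corollary}

Torsion-free nilpotent groups have unique products, so (I) settles the
question left open in \cite{B}. An instance of (III), in characteristic $3$,
is the group $\gp{x,y\mid (x,y)\text{ is central of order }3}$.

\begin{corollary}
If $K$ is an integral domain and $G$ is torsion-free, the symmetric units of
$KG$ form a group if and only if they all lie in $K$. For $K=\Z$ this holds if
and only if $\pm G$ is the whole group of units.
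\end{corollary}

Condition (d), unlike the others, still refers to the units of $KG$.
Corollary~2 shows that a group-theoretic replacement for it would have to
characterize the groups satisfying Higman's unit conjecture. Nor can (d) be
omitted, for that conjecture fails over $\Z$, by the example of O'Neill and
Astra (see \cite{BM}). We do not know whether, over a field, (d) forces all
units to be trivial.

\medskip

We turn to the proofs. Write $R=KG$, $x^g=g^{-1}xg$ and $[x,y]=xy-yx$. A
product of two symmetric elements is symmetric just when they commute, so the
question is whether the symmetric units commute. Adapting a term from
\cite{BKS}, we call $R$ \emph{good} if they do. This property passes to
subgroups of $G$ and to subrings of $K$. Since $1+n$ is a unit when $n$ is
nilpotent, \emph{in a good ring the symmetric nilpotent elements commute with
each other and with the symmetric units.}

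Domains need not be commutative in what follows. We use these standard facts.
\begin{itemize}
\item[(F1)] A semiprime ring has no nonzero nil right ideal of bounded index
(Levitzki; see \cite{H}).
\item[(F2)] In a reduced ring the minimal primes intersect in $0$, the
quotient by each of them is a domain, and each element of a minimal prime is
annihilated by an element outside that prime (see \cite{Sh}).
\item[(F3)] The FC-centre of a torsion-free group is abelian, and so can be
ordered. No group is a finite union of cosets of subgroups of infinite index.
Over a field, the group algebra of a group with no nontrivial finite normal
subgroup is prime. (These are due to B.\,H.~Neumann and Connell; see \cite{P}.)
\end{itemize}

The first lemma is in the spirit of Herstein \cite{H} and Lanski \cite{L}.
It needs no restriction on scalars or characteristic.

\begin{lemma}
Let $R$ be good, and let $N=N^*$ be a nil ideal with $R/N$ semiprime (for
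example, the prime radical).
\begin{itemize}
\item[\rm(1)] Every symmetric nilpotent element lies in $N$.
\item[\rm(2)] If $a^2\in N$, then $a+a^*\in N$, and $a$ commutes modulo $N$
with every symmetric element.
\item[\rm(3)] If $a^2\in N$ and $a\notin\q$ for a prime ideal $\q\supseteq N$,
then all symmetric elements are central modulo $\q$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in $\bar R=R/N$. Let $\Sigma$ be the image of the set of symmetric
elements. It contains $y+y^*$, $y^*xy$ and the powers of $x$, for all
$x\in\Sigma$, $y\in\bar R$. As $N$ is nil, the units and nilpotent elements in
$\Sigma$ come from symmetric units and symmetric nilpotent elements. Hence any
two of them commute and have their product in $\Sigma$.

(1) It suffices to show that $n\in\Sigma$ and $n^2=0$ imply $n=0$. Take
$g\in G$, and put $m=n^g$ and $w=nm=mn\in\Sigma$. For $x\in\Sigma$ the element
$nxn$ of $\Sigma$ has square zero, so it commutes with $m$, and
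$wxw=m(nxn)m=0$. Using this first with $x=y+y^*$ and then with $x=y^*wy$, we get
\[
wywyw=-wy^*wyw=0\qquad(y\in\bar R).
\]
By (F1), $w=0$. Thus $ng^{-1}n=0$ for all $g$, so $n\bar Rn=0$ and $n=0$.

(2) Let $a^2=0$. Put $x=a+a^*$, $r=aa^*$ and $d=x^2=aa^*+a^*a$. Then
$da=aa^*a=ad$, so $d$ commutes with $a$ and $a^*$, and
\[
[x,r]=d(a^*-a),\qquad (a^*-a)^2=-d.
\]
The elements $(1+a)(1+a)^*=1+x+r$ and $(1+da)(1+da)^*=1+dx+d^2r$ are units in
$\Sigma$. They commute, which means that $(d^2-d)[x,r]=0$. Multiplication by
$a^*-a$ gives $d^3(d-1)=0$. So $d^2-d$ is nilpotent, and $d^2=d$ by (1).
Now $1-d+dx=1-x^2+x^3$ lies in $\Sigma$ and has square $1$, so it too commutes
with $1+x+r$. Hence $d[x,r]=0$, and multiplication by $a^*-a$ gives $d^3=0$.
Thus $x$ is nilpotent, so $x=0$. We have shown that $a^*=-a$ whenever $a^2=0$.

For $s\in\Sigma$, the element $asa=-a^*sa$ lies in $\Sigma$ and has square
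zero, so it vanishes. Then $(as)^2=0$, whence $-as=(as)^*=-sa$.

(3) Suppose that $x\in\Sigma$ is not central modulo $\q$, and put
$\delta(y)=[x,y]$. Let $b,c\in\bar R$ have square zero. By (2), $b$ commutes
with $\delta(y)=(xy+y^*x)-(y+y^*)x$ for all $y$, and $\delta(c)=0$. So
$0=[b,\delta(cy)]=[b,c]\delta(y)$. Replacing $y$ by $zy$ gives
$[b,c]\bar R\delta(y)=0$. Hence any two elements of square zero commute
modulo $\q$. Put $m=a^g$ and $w=am$. Modulo $\q$ we have
$wyw\equiv m(aya)m\equiv(aya)m^2=0$ for all $y$, so $w\equiv0$. As $g$ was
arbitrary, $a\bar Ra\equiv0$, contrary to $a\notin\q$.
\end{proof}

\begin{lemma}
If $K=\Z/n\Z$ with $n>1$ and $R$ is good, then the involutions of $G$ and the
elements $t+t^{-1}$ with $t\in T$ all commute with one another.
\end{lemma}

\begin{proof}
Passing to direct factors, we may take $n$ to be a prime power. Involutions are
symmetric units, so it is enough to write $x=t+t^{-1}$ as a $K$-linear
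combination of symmetric units and central elements. The ring $K\gp t$ is
finite, so some power $e$ of $x$ is idempotent, and then $x+1-e$ and $1-2e$ are
symmetric units. This suffices when $n$ is odd.

Let $n$ be a power of $2$. Let $u$ be the part of $t$ of odd order, say $m$,
and put $f=m^{-1}(1+u+\dots+u^{m-1})$. In a residue field of $K\gp t$ the
elements $t$ and $u$ have a common image $\lambda$. There $f$ becomes $1$ if
$\lambda=1$ and $0$ otherwise, while $\lambda+\lambda^{-1}=0$ only for
$\lambda=1$. So $x+f$ and $u-u^{-1}+f$ are units, and it remains to show that
the symmetric idempotent $f$ is central.

Let $a,b\in M=fR(1-f)$. By Lemma 1(2), $a+a^*$ and $b+b^*$ are nilpotent. They
therefore commute, and multiplying by $1-f$ we find $a^*b=b^*a$. The same holds
with $au$ in place of $a$, so $u^{-1}a^*b=b^*au=a^*bu$. Let $\tau(y)$ denote the
coefficient of $1$ in $y$. Since $\tau(yz)=\tau(zy)$, the element
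$c=b(u-u^{-1})$ of $M$ satisfies $\tau(a^*c)=0$ for all $a\in M$. For
$a=fg(1-f)$ this says that $\tau(g^{-1}c)=0$. Hence $c=0$, so
$b(u-u^{-1}+f)=0$ and $b=0$. Thus $M=M^*=0$, and $f$ is central.
\end{proof}

We can now prove the `only if' part of Theorem 1. Let $R$ be good. If $K$ has
characteristic $0$, then $\Z G$ is good. By the Theorem of \cite{BP}, $T$ is
then a subgroup which is abelian or a hamiltonian $2$-group. So $G=T$ is a
hamiltonian $2$-group. In such a group every set $\{g,g^{-1}\}$ is a conjugacy
class, so the symmetric elements are central. We may therefore suppose that
$K$ contains some $\Z/n\Z$, and that Lemma 2 applies.

The symmetric elements are spanned by the $t$ with $t^2=1$ and the $g+g^{-1}$
with $g^2\ne1$. If $T=G$, they commute by Lemma 2. In a product of two of these
spanning elements no group element occurs more than twice. Hence \emph{whether
the symmetric elements commute depends only on $G$ and on whether $2=0$ in
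$K$.} To identify $G$ we may thus replace $K$ by a suitable infinite field. For
infinite fields and nonabelian torsion groups, Theorem 1 of \cite{B} states
that $KG$ is good exactly for the groups in our list.

Suppose next that $T$ is not a subgroup. We compare supports, as in \cite{BKS}.
Let $z$ be an involution and $g\in T$, $g^2\ne1$. Lemma 2 gives
$g^z=g^{\pm1}$, and $g^z=g^{-1}$ would make $gz$ an involution not commuting
with $z$. So \emph{every involution centralizes $T$.}

Let $g,h\in T$ be such that $gh$ has infinite order. Then $g^2\ne1\ne h^2$, and
\[
(g+g^{-1})(h+h^{-1})=(h+h^{-1})(g+g^{-1}).
\]
If $gh$ were $hg$, $hg^{-1}$ or $h^{-1}g$, the group $\gp{g,h}$ would be
finite; and $gh\ne(gh)^{-1}$. So $gh$ does not occur on the right and must
cancel on the left. This requires $2=0$ and $gh=g^{-1}h^{-1}$. Then
$h^2=g^{-2}$, and $(gh)^h=h^{-1}gh^2=(gh)^{-1}$. Therefore \emph{$K$ has
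characteristic $2$, and whenever a product $gh$ of elements of $T$ has infinite
order, it is inverted by $h$.}

We may now take $K=\mathbb F_2$. Fix such a product $x=gh$, and let $y$ be an
odd power of $h$ of $2$-power order; then $x^y=x^{-1}$. Let $L$ be the largest
normal torsion subgroup of $G$. As $x^{-1}x^y=x^{-2}\notin L$, we have
$y\notin L$. By (F3) the kernel $\q$ of $KG\to K[G/L]$ is prime, and
$1+y\notin\q$. On the other hand $(1+y)^2=y(y+y^{-1})$ lies in the prime
radical, by Lemma 1(1). So Lemma 1(3) applies. It shows that an element of
$G/L$ with nontrivial square can be conjugate only to itself and its inverse.

Use bars for images in $G/L$, and let $A/L$ be the centralizer of $\bar x$.
Then $A$ has index $2$, and each $b\notin A$ inverts $\bar x$. The conjugate
$\bar x^{-1}\bar b\bar x=\bar b\bar x^2$ is neither $\bar b$ nor $\bar b^{-1}$,
since $\bar x^2$ does not commute with $\bar b$. So $\bar b^2=1$, and all
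elements outside $A$ lie in $T$. If $a\in A$ has infinite order, then
$a=(ab^{-1})b$ is therefore inverted by every $b\notin A$, and consequently is
central in $A$. The elements of infinite order generate $A$: indeed $x$ is
central in $A$, so $ax$ has infinite order when $a\in A\cap T$. Thus $A$ is
abelian and $b$ inverts it. In particular $b$ inverts $b^2$, so $b^4=1$.
Finally $b^2\ne1$, because $b$ does not commute with $xb\in T$. Hence $G$ is
of type (i).

For the `if' part of Theorem 1, torsion groups are covered by what was said
above: a listed group gives a good ring over an infinite field of the
appropriate characteristic, so its symmetric elements commute. This leaves
type (i), into which the factor $E$ can be absorbed. There the symmetric
elements are spanned by central elements and the elements $(1+b^2)ab$ with
$a\in A$. Any two of the latter have product zero, as $b^2$ is a central
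involution and $2=0$. Theorem~1 is proved.

\medskip

From now on $T$ is a proper subgroup of $G$. Put $B=KT$ and $\Gamma=G/T$. The
group $\Gamma$ is torsion-free, and $G\setminus T$ generates $G$. The ring $R$
is graded by $\Gamma$, with components $Bg$, and $*$ inverts degrees. We start
with the `only if' part of Theorem 2.

\begin{lemma}
If $R$ is good, then {\rm(a)} holds, $JR$ is a nil ideal, and
\begin{equation}\tag{$\dagger$}
a^gb=ab=ba\qquad(a,b\in J,\ g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Fix $g\notin T$. The group ring $R'=\bigoplus_n Bg^n$ of $T\gp g$ is good and
$\Z$-graded. In a $\Z$-graded ring the homogeneous elements of a prime ideal
generate a prime ideal, as one sees from leading terms. So the prime radical
$N$ of $R'$ is graded.

Let $b\in B$ with $b^2\in N$. By Lemma 1(2), $b$ commutes modulo $N$ with
$tg+(tg)^{-1}$ for all $t\in T$, and hence with each $tg$. So $b$ is central
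in the semiprime ring $R'/N$, which forces $b\in N$. Therefore $B/(B\cap N)$ is
reduced, and $J=B\cap N$ is an ideal.

Let $b\in\p\in\PP$. By (F2) there is $c\in B\setminus\p$ with $cb\in J$. Then
$y=bgc$ has its square in $N$, so $y+y^*\in N$, and $y\in N$ by the grading.
Hence $b^gc\in J$, and $b^g\in\p$. As this holds for all $g\notin T$, the ideal
$\p$ is invariant under $G$.

For $a,b\in J$ and $m,n\ge1$, the symmetric elements $g^ma+(g^ma)^*$ and
$g^nb+(g^nb)^*$ lie in $N$, so they commute. In degree $m+n$ this reads
$a^{g^n}b=b^{g^m}a$. In particular $a^gb=a^{g^2}b$, and replacing $a$ by
$a^{g^{-1}}$ gives $ab=a^gb$. Then $ab=ba$ follows as well. This proves
$(\dagger)$ for $g\notin T$, and so for all $g$. It follows that $ab$ is
central in $R$ and that
\[
(ag)(bh)=ab\,gh\qquad(a,b\in J,\ g,h\in G).
\]
Since $J$ is commutative and nil, this formula shows that $JR$ is nil.

Finally, apply Theorem 1 to $T$. Each nonabelian group listed there in
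characteristic $2$ has noncommuting $2$-elements $s,t$. These would give
noncommuting elements $1+s$, $1+t$ of $J$, against $(\dagger)$. So $T$ is
abelian or a hamiltonian $2$-group.
\end{proof}

Whenever (a) holds, $R_\p=R/\p R$ is a $\Gamma$-graded ring for each
$\p\in\PP$, and $\bigcap\p R=JR$. Because $B/\p$ is a domain, a product of
nonzero homogeneous elements of $R_\p$ is nonzero. The \emph{support} of an
element of $R_\p$ will mean the set of degrees of its nonzero components.

\begin{lemma}
If $R$ is good, then each $R_\p$ is a domain.
\end{lemma}

\begin{proof}
First, $R_\p$ is prime, by the usual FC-centre argument (compare \cite{P}).
Let $\Delta$ be the FC-centre of $\Gamma$, and suppose that
$\alpha R_\p\beta=0$ with $\alpha,\beta\ne0$. Write $\alpha=\alpha_0+\alpha_1$
and $\beta=\beta_0+\beta_1$, the first summands supported in $\Delta$ and the
second outside it. After multiplying by group elements we have
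$\alpha_0,\beta_0\ne0$. For $g\in G$ we know that $\alpha^g\beta=0$, while
$\alpha_0^g\beta_0\ne0$ since $\Delta$ can be ordered. So the support of
$\alpha_1^g\beta_1$ meets that of $\alpha_0^g\beta_0$, and the latter lies in a
finite set independent of $g$. Hence $\Gamma$ is covered by finitely many
cosets of centralizers of elements in the support of $\alpha_1$. This
contradicts (F3).

So $R/JR$ is semiprime, and Lemma 1 applies with $N=JR$. Suppose that
$a^2\in JR$ but $a\notin\p R$ for some $\p\in\PP$. By Lemma 1(3),
$g^h+(g^h)^{-1}=g+g^{-1}$ in $R_\p$ for all $g,h\in G$. Comparing degrees, we
see that all cyclic subgroups of $\Gamma$ are normal. Being torsion-free,
$\Gamma$ is then abelian. Comparing degrees again gives $g^h=g$ in $R_\p$ for
$g\notin T$. So the prime ring $R_\p$ is commutative, and cannot contain a
nonzero element of square zero. This contradiction shows that $R/JR$ is reduced.

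Now let $\q\subseteq\p R$ be a prime of $R$ minimal over $JR$. By (F2), $R/\q$
is a domain. For $b\in\p$ choose $c\in B\setminus\p$ with $cb\in J$. As
$c\notin\q$, we get $b\in\q$. Thus $\q=\p R$.
\end{proof}

We continue to assume that $R$ is good, and deduce (d). The tool is Dedekind's
argument for the linear independence of automorphisms. Fix $\p\in\PP$ and work
in $R_\p$. The images of the symmetric units generate a commutative subring $C$
invariant under $G$. Let $Z$ be its centralizer in $R_\p$, and $M$ the normal
subgroup of $G$ consisting of the elements which centralize $C$. We claim that
\emph{if $g_1,\dots,g_n$ lie in distinct cosets of $M$ and $\sum z_ig_i=0$ with
$z_i\in Z$, then all $z_i$ are zero.} Take a shortest counterexample. Then
$n\ge2$ and no $z_i$ is zero. Choose $c\in C$ so that the elements
$c_i=g_icg_i^{-1}$ of $C$ satisfy $c_1\ne c_2$. Then
\[
0=\Bigl(\sum z_ig_i\Bigr)c-c_1\sum z_ig_i=\sum_{i\ge2}(c_i-c_1)z_ig_i,
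\]
and $(c_2-c_1)z_2\ne0$ by Lemma 4. This shorter relation proves the claim.

Let $s$ be the image of a symmetric unit. Write $s=\sum y_ig_i$, with the $y_i$
in the image of $KM$, the $g_i$ in distinct cosets of $M$, and $g_1=1$. Since
$s$ and the $y_i$ lie in $Z$, the claim gives $s=y_1$. So the support of $s$
lies in $MT/T$. It is finite, and it is invariant under conjugation by $M$
because $M$ centralizes $s$. Hence it lies in the FC-centre of $MT/T$, and the
same is true for $s^{-1}$. Order this FC-centre, by (F3). The highest and
lowest terms in $ss^{-1}=1$ show that $s$ is homogeneous, which is (d).

Next we prove (b). Fix $a,b\in J$ with $ab\ne0$; we must show that $ab[g,h]=0$
for all $g,h\in G$. Call two nontrivial elements $x,y$ of $\Gamma$
\emph{separated} if
\[
x^y\ne x^{-1},\qquad y^x\ne y^{-1},\qquad x^2y^2\ne1.
\]
As $\Gamma$ is torsion-free, $xy$ then differs from each of $xy^{-1}$,
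$x^{-1}y$, $x^{-1}y^{-1}$, $yx^{-1}$, $y^{-1}x$, $y^{-1}x^{-1}$. Let $x=gT$ and
$y=hT$ be separated. The symmetric nilpotent elements $ag+(ag)^*$ and
$bh+(bh)^*$ commute. In their commutator the nonzero term $ab\,gh$ can cancel
only against $ab\,hg$. So $xy=yx$ and $ab[g,h]=0$.

Suppose that $x,y\in\Gamma$ do not commute. They are not separated, so there
are $u\ne1$ and $v$ in $\Gamma$ with $u^v=u^{-1}$ (if $x^2y^2=1$, take $u=xy$,
$v=y$). The noncommuting elements $v$ and $v^3u$ have squares $v^2$ and $v^6$,
which are central in $\gp{u,v}$ and of infinite order. So they are separated, a
contradiction. Hence $\Gamma$ is abelian. For $g,h\notin T$ it follows that
$gT$ is separated from at least one of $hT$ and $h^{-1}T$. As $ab$ is central,
in either case $g$ and $h$ commute modulo its annihilator. Since
$G\setminus T$ generates $G$, this proves that $JR$ is commutative.

A symmetric unit of $B$ is central in $B$, by (a), so it commutes with $J$.
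For $a\in J$ and $g\notin T$ it commutes with $ag+(ag)^*$, hence with $ag$ by
the grading. This completes the proof of (b).

Before proving (c) we record two consequences of (a) alone. First, \emph{the
idempotents of $B$ are central in $R$ if $T$ is abelian.} Indeed, they are
determined by their residues, $0$ or $1$, modulo the members of $\PP$, and
conjugation does not change these residues. Second, \emph{$\p^*=\p$ for all
$\p\in\PP$ if $T$ is a hamiltonian $2$-group.} To see this, note that for
$b\in\p$ we have $b^*\equiv b+b^*\pmod\p$. So the image of $\p^*$ in the domain
$B/\p$ is a central ideal, and it vanishes unless $B/\p$ is commutative. If
$B/\p$ is commutative then $t\equiv t^{-1}$ for all $t\in T$, these elements
being conjugate, and so $b^*\equiv b\equiv0$ anyway.

Now let $e\in B$ be an idempotent with $ee^*=0$. If $T$ is hamiltonian, $e$
lies in every $\p\in\PP$, so $e=0$. If $T$ is abelian, $e$ is central, and we
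use the symmetric units $1-e-e^*+eg+e^*g^{-1}$ of \cite[Remark 4]{B}. They
commute, so $e[g,h]=0$ for all $g,h\in G$. This is (c), and the `only if' part
is proved.

\medskip

For the `if' part, assume (a)--(d). By (b) we have $(ag)^n=a^ng^n$ for $a\in J$
and $g\in G$, so the commutative ideal $JR$ is nil. Let $s$ be a symmetric
unit. By (d), its image in $R_\p$ is homogeneous, say of degree $d(\p)$, and
the image of $s^{-1}$ then has degree $d(\p)^{-1}$. Symmetry gives
$d(\p^*)=d(\p)^{-1}$. If $T$ is hamiltonian, it follows that $d(\p)=1$ for all
$\p$, so $s\in B+JR$.

Let $T$ be abelian, and denote components by subscripts. For $x\in\Gamma$ the
element $s_x(s^{-1})_{x^{-1}}$ of $B$ is congruent modulo $\p$ to $1$ if
$d(\p)=x$, and to $0$ otherwise. It is therefore congruent modulo the nil ideal
$J$ to an idempotent $e_x$ of $B$. Looking at residues, we see that almost all
$e_x$ are zero, that they are orthogonal with sum $1$, and that
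$e_x^*=e_{x^{-1}}$. For $x\ne1$ this gives $e_xe_x^*=0$, so by (c) the direct
factor $e_xR$ is central in $R$. Hence $s$ differs by a central element from
the symmetric unit $e_1s+1-e_1$, which lies in $B+JR$.

If a symmetric unit lies in $B+JR$, its component in $B$ is a symmetric unit
of $B$, because $JR$ is nil. So in both cases \emph{each symmetric unit of $R$
is the sum of a central element, a symmetric unit of $B$, and an element of
$JR$.} By (a) and (b), any two such sums commute.

Finally, assume (a), and let $\Gamma$ be a unique product group. By \cite{St},
the product of two finite nonempty subsets of $\Gamma$, not both singletons,
contains at least two uniquely represented elements. Applied to the supports of
a unit of $R_\p$ and its inverse, this shows that the unit is homogeneous. So
(d) holds, and Theorem 2 is proved.

\begin{proof}[Proof of Corollary 1]
We may assume that $T$ is abelian or a hamiltonian $2$-group. If $P=1$, then
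$B$ is a directed union of semisimple group algebras of finite groups, so its
ideals are generated by idempotents. Thus $J$ is an ideal just when $J=0$, that
is, when the idempotents are central in $B$. Granted this, the members of $\PP$
are invariant just when the idempotents are central in $R$. As (b) is vacuous,
we obtain (I).

Let $P\ne1$. If $T$ is hamiltonian, then $1+t\in J$ for all $t\in T$ and (b)
fails. So let $T=P\times Q$ be abelian. Then $J=IB$, where $I$ is the
augmentation ideal of $KP$. Also $B/J\cong KQ$, and all idempotents of $B$ lie
in $KQ$. Again (a) says that they are central in $R$.

Suppose that $P=\{1,z\}$. Then $z$ is central and $JR=(1+z)R$ has square zero.
So (b) says that the symmetric units of $KQ$ are central in $R$. For $q\in Q$
the ring $K\gp q$ is a product of fields, so $q+q^{-1}$ is the difference of a
symmetric unit and an idempotent. Given (a), condition (b) therefore means that
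$q^g=q^{\pm1}$ for all $q\in Q$, $g\in G$. This gives (II).

Suppose that $|P|>2$. A nonzero element of $KP$ annihilated by $I$ involves
every element of $P$. In particular $I(t-1)\neq0$ for $1\ne t\in P$, and
$I^2\ne0$. If $R$ is good, $(\dagger)$ gives $I(t^g-t)=0$ for $t\in P$, so $P$
is central. It then gives $I^2(q^g-q)=0$ for $q\in Q$, so $T$ is central. We
may therefore assume that $T$ is central. Now (a) holds, and (b) says that
$I^2(c-1)=0$ for all $c\in G'$.

Let $1\ne c\in G'$ satisfy this equation. Then $c\in P$, as $I^2\ne0$. Some
$(t-1)(c-1)$ with $t\in P$ is nonzero, and it is annihilated by $I$, so
$|P|\le4$. If $P$ is $C_3$ or $C_2\times C_2$, then $I^3=0$. If $P$ is $C_4$,
then $I^3\ne0=I^4$, and $I^2(c-1)=0$ just when $c^2=1$. So (b) is equivalent to
the conditions on $P$ and $G'$ in (III). When they hold, $G/T$ is abelian and
(d) is automatic. Moreover no nonzero idempotent of $KQ$ annihilates $c-1$, so
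(c) says that $ee^*=0$ only for $e=0$. By considering $e(1-e^*)$, we see that
this means that all idempotents of $B$ are symmetric.
\end{proof}

\begin{proof}[Proof of Corollary 2]
We may assume $G\ne1$. Here $B=K$ and $\PP=\{0\}$, so (a)--(c) hold. Condition
(d) says that each symmetric unit has the form $\lambda g$ with $\lambda\in K$,
and symmetry then forces $g=1$. Suppose that this holds for $K=\Z$, and let
$u=\sum u_gg$ be any unit. Then $uu^*=\pm1$, so $\sum u_g^2=1$ and $u\in\pm G$.
The converse is clear.
\end{proof}

\end{document}
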